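\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\Ball}{\mathbb B}
\newcommand{\bn}{\bar\nabla}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\inte}{\operatorname{int}}
\allowdisplaybreaks[2]

\title[The $\sigma_k$-curvature flow of convex bodies]
{Regularity and round-point convergence for the
$\sigma_k$-curvature flow of arbitrary convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $\sigma_k$-curvature flow, $2\le k\le n-1$, takes every
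convex body in $\R^{n+1}$ to a round point. Neither smoothness nor strict
convexity is assumed, so flat sides, edges and corners are allowed. The
solution becomes smooth and strictly convex before a fixed fraction of its
lifetime has elapsed, and then approaches the sphere at the exact rate of the
linearized equation. The constants depend on the body only through the ratio
of its circumradius to its inradius. This removes the regularity hypotheses
from a theorem of Luo, Wei, Zhang and Zhou. The main step holds for all the
speeds $\sigma_k^\alpha$ with $1\le k\le n$ and $\alpha>0$: the solution is
smooth and strictly convex wherever it has left the initial boundary, and it
shrinks to a single interior point of the initial body.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a contracting curvature flow, one would like to know the fate of every
convex body, smooth or not. Huisken~\cite{Hui} showed that mean curvature flow
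shrinks smooth strictly convex hypersurfaces to round points. The same is true
for the speeds $\sigma_k^{1/k}$, by Chow~\cite{Chow} and Andrews~\cite{A07}.
For the powers $K^\alpha$ of the Gauss curvature with $\alpha>1/(n+2)$, it
follows from the work of Andrews~\cite{A99}, Guan--Ni~\cite{GN},
Andrews--Guan--Ni~\cite{AGN} and Brendle--Choi--Daskalopoulos~\cite{BCD}.
Recently Luo--Wei--Zhang--Zhou~\cite{LWZZ} settled the speeds $\sigma_k$,
$2\le k\le n-1$, by means of a new monotone entropy. They assume that the
initial hypersurface is smooth and has positive principal curvatures. Their
entropy is an integral involving the principal radii, and it is infinite for
a body with a cylindrical piece on which $\sigma_k>0$.

General convex bodies can behave quite differently. Hamilton~\cite{Ham}
observed that a flat side stays at rest for some time under the Gauss
curvature flow. The resulting free boundary was studied by
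Daskalopoulos--Hamilton~\cite{DH} and Huang--Wang--Zhou~\cite{HWZ}, among
others. Andrews~\cite{A99,A00} treated Gauss curvature flows with non-smooth
convex initial data. Weakly convex data were considered by
Schulze~\cite{Sch05} for powers of the mean curvature, and by
Caputo--Daskalopoulos--Sesum~\cite{CDS} for the quotients
$\sigma_k/\sigma_{k-1}$.

Andrews--McCoy--Zheng~\cite{AMZ} constructed unique generalized solutions from
arbitrary convex bodies for a wide class of speeds. They found flows for which
these solutions become smooth and strictly convex at once. They also proved
that flat sides persist whenever the speed has degree greater than one, which
is the case for $\sigma_k$ with $k\ge2$. Moreover, they showed that a
round-point theorem for strictly convex hypersurfaces need not extend to convex
bodies. Under the flow by the norm of the second fundamental form, there are
smooth weakly convex hypersurfaces which collapse to a segment or a disc.

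In this paper we show that no such collapse occurs for the speeds
$\sigma_k^\alpha$, and that all flat sides, edges and corners disappear
strictly before the extinction time. Combined with \cite{LWZZ}, this gives
round-point convergence of the $\sigma_k$-curvature flow for every convex
body. To our knowledge, even contraction to a point was not known in this
generality for $2\le k\le n-1$.

\subsection{Main results}

A \emph{convex body} is a compact convex subset of $\R^{n+1}$ with nonempty
interior. Its inradius and circumradius are denoted by $r_-$ and $r_+$. We
call a convex body \emph{regular} if its boundary is smooth and has positive
principal curvatures. With $E_k=\binom nk^{-1}\sigma_k$, consider the flow
\begin{equation}\label{eq:flow}
 \partial_tX=-E_k(W)^\alpha\,\nu ,
\end{equation}
where $\nu$ is the outer unit normal and $W$ is the shape operator.

The \emph{generalized solution} $\Omega_t$, $0\le t<T$, starting from a convex
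body $\Omega$ is the limit of the smooth solutions starting from regular
bodies which converge to $\Omega$. Its lifetime $T$ is the limit of their
lifetimes. Neither depends on the approximation (Lemma~\ref{lem:weak}). We
write $M_t=\partial\Omega_t$. The support function of $\Omega_t$ is
$h(\cdot,t)$, and $h_0=h(\cdot,0)$.

\begin{theorem}\label{thm:main}
Let $n\ge3$, $2\le k\le n-1$ and $\alpha=1$. For every convex body
$\Omega\subset\R^{n+1}$, the generalized solution of \eqref{eq:flow}
contracts to a round point $x_*\in\inte\Omega$.

More precisely, suppose that $r_+(\Omega)\le\Lambda r_-(\Omega)$, and set
\[
 \ell(t)=\bigl((k+1)(T-t)\bigr)^{1/(k+1)},\qquad
 u(z,t)=\frac{h(z,t)-\langle x_*,z\rangle}{\ell(t)},\qquad
 \mu_*=k-1+\frac{2k}n .
\]
There is $\theta=\theta(n,k,\Lambda)<1$ such that, for $\theta T\le t<T$, the
body $\Omega_t$ is regular,
\begin{equation}\label{eq:main-curvature}
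 \tfrac12\le\ell(t)\,\kappa_i(M_t)\le2\qquad(1\le i\le n),
\end{equation}
and, for every integer $j\ge0$,
\begin{equation}\label{eq:main-rate}
 \|u(\cdot,t)-1\|_{C^j(\Sn)}
 \le C(n,k,\Lambda,j)\Bigl(1-\frac tT\Bigr)^{\mu_*/(k+1)} .
\end{equation}
\end{theorem}

Theorem~\ref{thm:main} also strengthens \cite[Theorem~1.1 and
Corollary~5.3]{LWZZ} for regular bodies. The constants no longer depend on the
initial curvature, and the decay holds with the endpoint exponent $\mu_*$,
which is the rate of the second spherical harmonics. The uniformity yields a
rigidity theorem for ancient solutions (Corollary~\ref{cor:ancient}).

The main new ingredient is the following regularity theorem, in which $k$ and
$\alpha$ are unrestricted.

\begin{theorem}\label{thm:regularity}
Let $n\ge2$, $1\le k\le n$ and $\alpha>0$. For every convex body
$\Omega\subset\R^{n+1}$, the generalized solution of \eqref{eq:flow} has the
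following properties.
\begin{itemize}
\item[(i)] The support function is smooth, and its principal radii are
positive, on the open set
\[
 \cU=\{(z,t)\in\Sn\times(0,T):h(z,t)<h_0(z)\}.
\]
In particular, $M_t\cap\inte\Omega$ is a smooth hypersurface with positive
principal curvatures for every $t\in(0,T)$.
\item[(ii)] As $t\to T$, the bodies $\Omega_t$ contract to a single point
$x_*$, and $x_*\in\inte\Omega$.
\end{itemize}
Consequently $t_*=\inf\{t:\Omega_t\subset\inte\Omega\}$ is less than $T$, and
$M_t$, $t_*<t<T$, is a smooth closed strictly convex solution of
\eqref{eq:flow}.
\end{theorem}

Since flat sides persist for $k\alpha>1$, part (i) does not extend to the
points which have not yet moved, and $t_*$ can be positive.

One expects round-point convergence for every $\alpha\ge1/k$; see
Alessandroni--Sinestrari~\cite{AS} for $k=2$. We do not prove this.
Theorem~\ref{thm:regularity} does show that, for each $n$, $k$ and $\alpha$,
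the statement for convex bodies is equivalent to the statement for regular
bodies. It also shows that, for $k<n$ and every $\alpha\ge1/k$, balls are the
only convex bodies which shrink self-similarly (Corollary~\ref{cor:powers}).

\subsection{Discussion of the proof}

There are three obstacles. For $k\ge2$, a bound for the speed does not bound
the curvature. For $k<n$, positive speed does not imply strict convexity.
Finally, a supporting hyperplane might stay at rest until the extinction
time, in which case the solution would never become regular.

\medskip
\noindent\emph{A curvature estimate.}
Proposition~\ref{prop:curvature} gives
\[
 (h_0-h)^N\kappa_{\max}\le C
\]
with constants controlled by inner and outer balls. We use a high power of
Tso's function~\cite{Tso} as a cutoff. The gradient terms which it creates are
absorbed by a concavity inequality for $\sigma_k$, of the kind developed for
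elliptic equations by Guan--Ren--Wang~\cite{GRW}, Lu~\cite{Lu} and
Zhang~\cite{Zhang}.

\medskip
\noindent\emph{Strict convexity.}
The flow is now uniformly parabolic on the moving part, and a function of the
smallest principal curvature is a supersolution there. This is the mechanism
of the constant rank theorem; see Bian--Guan~\cite{BG}. Following
Sz\'ekelyhidi--Weinkove~\cite{SW}, we make it quantitative with the weak
Harnack inequality. We work on the preimage of a spherical cap under the Gauss
map. The total Gauss curvature of this region is fixed, so the smallest
curvature cannot be small throughout it.

\medskip
\noindent\emph{The extinction point.}
A Pogorelov-type estimate bounds the largest principal radius up to time $T$
in the directions in which $h$ is small. This excludes collapse to a segment
or a disc. We then show that the extinction point is not on $\partial\Omega$,
using the reflection method of Chow--Gulliver~\cite{CG}. The reflection
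hyperplane is chosen as in the proof by Guan--Ni~\cite{GN} that their entropy
point is interior. The strict inequality needed to start the reflection comes
from Theorem~\ref{thm:regularity}(i).

\medskip
\noindent\emph{Uniform convergence.}
After time $t_*$, convergence to a sphere is supplied by \cite{LWZZ}. Our
estimates make the solution depend continuously on the initial body, from the
Hausdorff topology to the smooth topology. Compactness and the entropy of
\cite{LWZZ} then give uniform constants.

Section~\ref{sec:prelim} contains the preliminaries.
Sections~\ref{sec:curvature} and~\ref{sec:convexity} prove
Theorem~\ref{thm:regularity}(i), and Section~\ref{sec:point} proves
Theorem~\ref{thm:regularity}(ii). Theorem~\ref{thm:main} and the corollaries
are proved in Section~\ref{sec:convergence}.

\subsection{AI Declaration}
The arguments and the text of this paper were produced by an AI system.

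\section{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:convergence} we assume $n\ge2$, $1\le k\le n$ and
$\alpha>0$. We write $F=E_k^\alpha$, and $\beta=k\alpha$ for its degree. All
constants may depend on $n$, $k$ and $\alpha$.

\subsection{Elementary symmetric functions}

We order the principal curvatures as $\kappa_1\ge\dots\ge\kappa_n>0$ and put
$r_p=1/\kappa_p$. Let $S=\sigma_k(\kappa)$. Subscripts on functions of
$\kappa$ denote partial derivatives, so that $F_p=\alpha FS_p/S$. Writing
$\kappa|p,q$ for $\kappa$ with two entries removed, we have for $p\ne q$
\[
 S_p=\kappa_q\sigma_{k-2}(\kappa|p,q)+\sigma_{k-1}(\kappa|p,q),
\]
where $\sigma_{-1}=0$. Hence $F_p$ is nondecreasing in $p$, the product
$\kappa_pF_p$ is nonincreasing in $p$, and
\begin{equation}\label{eq:off}
 0\le d_{pq}:=\frac{F_q-F_p}{\kappa_p-\kappa_q}
 =\frac{\alpha F\sigma_{k-2}(\kappa|p,q)}S\le\frac{F_p}{\kappa_q}.
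\end{equation}
The third expression defines $d_{pq}=d_{qp}$ when $\kappa_p=\kappa_q$. Set
\[
 a_p=F_p\kappa_p^2,\qquad \cT=\sum_pa_p .
\]
Since $\sum_p\kappa_pF_p=\beta F$ and $F\le\kappa_1^\beta$, we obtain
\begin{equation}\label{eq:trace}
 \cT\ge a_1\ge\frac\beta nF\kappa_1\ge\frac\beta nF^{1+1/\beta},
 \qquad a_n\le\beta F\kappa_n,\qquad F_p\ge\frac{\beta F}{n\kappa_1}.
\end{equation}

As a function of symmetric matrices, $F$ has at
$\operatorname{diag}(\kappa)$ the second derivative
\begin{equation}\label{eq:spectral}
 \ddot F(\eta,\eta)=\sum_{p,q}F_{pq}\eta_{pp}\eta_{qq}
 -\sum_{p\ne q}d_{pq}\eta_{pq}^2 ;
\end{equation}
see \cite[Theorem~5.1]{A07}. The logarithm of a sum of exponentials of linear
functions is convex. Therefore $F(e^{s_1},\dots,e^{s_n})$ is convex in $s$,
that is,
\begin{equation}\label{eq:diag}
 \sum_{p,q}F_{pq}\eta_{pp}\eta_{qq}+\sum_p\frac{F_p}{\kappa_p}\eta_{pp}^2\ge0 .
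\end{equation}
Together with \eqref{eq:off}, this gives
\begin{equation}\label{eq:lower}
 \ddot F(\eta,\eta)+\sum_{p,q}\frac{F_p}{\kappa_q}\eta_{pq}^2\ge0 .
\end{equation}

Let $G(B)=-F(B^{-1})$ for $B>0$. At $B=\operatorname{diag}(r)$ we have
$\dot G^{pq}=a_p\delta_{pq}$ and
\begin{equation}\label{eq:G}
 \ddot G(V,V)=-\ddot F(\eta,\eta)-2\sum_{p,q}\frac{F_p}{\kappa_q}\eta_{pq}^2,
 \qquad \eta_{pq}=\kappa_p\kappa_qV_{pq}.
\end{equation}
By \eqref{eq:diag}, the diagonal entries contribute at most
$-F_n\eta_{nn}^2/\kappa_n$ to \eqref{eq:G}. By \eqref{eq:off}, a pair $p<q$
contributes
\[
 2\Bigl(d_{pq}-\frac{F_q}{\kappa_p}-\frac{F_p}{\kappa_q}\Bigr)\eta_{pq}^2
 \le-\frac{2F_p}{\kappa_q}\eta_{pq}^2 .
\]
Thus $G$ is concave, and
\begin{equation}\label{eq:G-concave}
 \ddot G(V,V)\le-\kappa_na_nV_{nn}^2-2\kappa_n\sum_{p<n}a_pV_{pn}^2 .
\end{equation}

\subsection{Smooth solutions and evolution equations}

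From a regular body, the flow \eqref{eq:flow} has a unique smooth solution.
It remains regular and contracts to a point in finite time; see
\cite[Section~6]{AMZ} or \cite[Theorem~1.1 and Remark~5.1(2)]{GHL}. Smooth
solutions obey the comparison principle, and
$\lambda\Omega_{t/\lambda^{\beta+1}}$ is a solution whenever $\Omega_t$ is. A
ball of radius $r$ has lifetime $r^{\beta+1}/(\beta+1)$. We write $\Ball_r$
for the closed ball of radius $r$ about the origin.

Let $\sigma$ and $\bn$ be the metric and connection of $\Sn$. The point with
normal $z$ is $X=\bn h+hz$. Its differential is the radius tensor
$B=\bn^2h+h\sigma=W^{-1}$, and $\bn B$ is fully symmetric. The flow is
equivalent to
\begin{equation}\label{eq:support}
 \partial_th=G(\bn^2h+h\sigma).
\end{equation}
Put $L=\partial_t-\dot G^{pq}\bn_p\bn_q$ and
$\langle\xi,\xi'\rangle_a=\dot G^{pq}\xi_p\xi'_q$. For a positive function
$\phi$ we have $L\log\phi=L\phi/\phi+|\bn\log\phi|_a^2$. The standard
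evolution equations \cite[Section~3]{AMZ} are
\begin{gather}
 Lh=\cT h-(\beta+1)F,\qquad LF=\cT F,\label{eq:LhF}\\
 LB_{ij}=\ddot G(\bn_iB,\bn_jB)+(\beta-1)F\sigma_{ij}-\cT B_{ij}.
 \label{eq:LB}
\end{gather}
In the normal parametrization \eqref{eq:flow}, with $\nabla$ the connection
of $M_t$,
\begin{equation}\label{eq:LW}
 (\partial_t-\dot F^{pq}\nabla_p\nabla_q)W_i^j
 =\ddot F(\nabla_iW,\nabla^jW)+\cT W_i^j-(\beta-1)F(W^2)_i^j .
\end{equation}

Multiple eigenvalues are handled by the following lemma. The spatial
statements are \cite[Lemma~5]{BCD}. The statement about $\partial_t$ follows
by comparing $\psi$ with the Rayleigh quotient of a fixed vector.

\begin{lemma}\label{lem:eigen}
Let $A$ be a smooth time-dependent field of self-adjoint endomorphisms with
$\nabla A$ fully symmetric. Let $\psi$ be a smooth function which equals the
smallest eigenvalue of $A$ at $(x_0,t_0)$ and does not exceed it nearby for
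$t\le t_0$. Choose an orthonormal eigenbasis at this point, with eigenvalues
$\lambda_q$. Let $J=\{q:\lambda_q=\psi\}$ and $m\in J$. Then, at $(x_0,t_0)$,
we have $\partial_t\psi\ge\partial_tA_m^m$ and, for every $p$,
\begin{gather*}
 \nabla_mA_{pq}=\nabla_pA_{mq}=\delta_{mq}\nabla_p\psi\qquad(q\in J),\\
 \nabla_p\nabla_p\psi\le\nabla_p\nabla_pA_{mm}
 -2\sum_{q\notin J}\frac{(\nabla_mA_{pq})^2}{\lambda_q-\lambda_m}.
\end{gather*}
\end{lemma}

\subsection{Generalized solutions}

Generalized solutions were constructed in \cite{AMZ}. We include a short proof
of the properties that we use. Convergence of convex bodies always refers to
the Hausdorff metric.

\begin{lemma}\label{lem:weak}
For every convex body $\Omega$ there are $T\in(0,\infty)$ and a continuous
nonincreasing family of convex bodies $\Omega_t$, $0\le t<T$, with
$\Omega_0=\Omega$ and the following property. If regular bodies $\Omega^i$
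converge to $\Omega$, then their lifetimes $T_i$ converge to $T$, and the
support functions $h^i$ of their flows converge to $h$ locally uniformly on
$\Sn\times[0,T)$. The set $\Omega_T=\bigcap_{t<T}\Omega_t$ has empty interior.
\end{lemma}

\begin{proof}
Place the origin in $\inte\Omega$ and let $\lambda>1$. For all large $i,j$ we
have $\Omega^j\subset\lambda\Omega^i$, and therefore
\begin{equation}\label{eq:scaling}
 T_j\le\lambda^{\beta+1}T_i,\qquad
 \Omega^j_t\subset\lambda\,\Omega^i_{t/\lambda^{\beta+1}} .
\end{equation}
So $T_i$ has a limit $T$, which is positive and finite by comparison with
balls.

Let $t'<T$. Fix $\lambda$ close to $1$ and $j$ large, with
$\lambda^{\beta+1}t'<T_j$. By \eqref{eq:scaling}, the bodies $\Omega^i_{t'}$
contain a common ball for all large $i$. By convexity, for $t\le t'$ and small
$\delta$, every point of $\Omega^i_t$ lies within distance $C\delta$ of the
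center of a ball of radius $\delta$ contained in $\Omega^i_t$. This center
stays in the body for a further time $\delta^{\beta+1}/(\beta+1)$. Thus the
$h^i$ are uniformly H\"older continuous in $t\in[0,t']$. Letting
$\lambda\to1$ in \eqref{eq:scaling}, we see that they form a uniform Cauchy
sequence on $\Sn\times[0,t']$. Interlacing two approximating sequences shows
that the limits depend only on $\Omega$.

If $\Omega_T$ contained a ball of radius $2r$, then for each $t<T$ we would
have $T_i\ge t+r^{\beta+1}/(\beta+1)$ for large $i$. This contradicts
$T_i\to T$.
\end{proof}

It follows that $(\Omega_s)_t=\Omega_{s+t}$, and that the generalized solution
starting from a regular body is the smooth one.

\subsection{Bounds for the speed}

Consider a smooth solution and a time $t'>0$ such that
\begin{equation}\label{eq:balls}
 \Ball_{2\rho}\subset\Omega_{t'}\subset\Omega_0\subset\Ball_R .
\end{equation}
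Then $t'\le R^{\beta+1}/(\beta+1)$. Put
\[
 Z=\frac F{h-\rho},\qquad \zeta=\log Z,\qquad b=\bn\log(h-\rho).
\]
On $[0,t']$ we have $\rho\le h-\rho\le R$ and $|b|\le R/\rho$. Since
$\bn\log F=\bn\zeta+b$, the equations \eqref{eq:LhF} give
\begin{equation}\label{eq:zeta}
 L\zeta=|\bn\zeta|_a^2+2\langle\bn\zeta,b\rangle_a+(\beta+1)Z
 -\frac\rho{h-\rho}\cT .
\end{equation}
The next two bounds are known; see \cite{Tso} for the upper bound and
\cite{AMZ} for both.

\begin{lemma}\label{lem:speed}
If \eqref{eq:balls} holds, then on $\Sn\times(0,t']$,
\[
 \frac{h_0-h}{(\beta+1)t}\le F\le C(\rho,R)\,t^{-\beta/(\beta+1)} .
\]
\end{lemma}

\begin{proof}
The function $\phi=h-h_0+(\beta+1)tF$ vanishes at $t=0$ and satisfies
$L\phi-\cT\phi=\dot G^{pq}B_{pq}(\cdot,0)\ge0$. Hence $\phi\ge0$. At a maximum
of $t^{\beta/(\beta+1)}Z$, equation \eqref{eq:zeta} gives
$(\rho/R)\cT\le(\beta+1)Z+1/t$. By \eqref{eq:trace} we have
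$\cT\ge cZ^{1+1/\beta}$, and the upper bound follows.
\end{proof}

\section{A curvature estimate on the moving part}\label{sec:curvature}

The following lemma is a version for the positive cone of the concavity
inequalities in \cite{GRW}, \cite[Lemma~3.1]{Lu} and \cite[Lemma~1.1]{Zhang}.
What matters for us is that the constant on the right exceeds one. We give a
direct proof.

\begin{lemma}\label{lem:concavity}
Let $k\ge2$ and $c_0=1/(8k)$. There is $\varepsilon=\varepsilon(n,k)>0$ such
that, if $\kappa_k\le\varepsilon\kappa_1$, then for all $\eta\in\R^n$,
\[
 -\sum_{p,q}F_{pq}\eta_p\eta_q
 +\frac2{\kappa_1}\sum_{q\ge2}F_q\eta_q^2
 +\frac{1+\alpha}{\alpha F}\Bigl(\sum_pF_p\eta_p\Bigr)^2
 \ge(1+c_0)\frac{F_1}{\kappa_1}\eta_1^2 .
\]
\end{lemma}

\begin{proof}
Factor $S=PQ$, where
\[
 P=\sigma_{k-1}(\kappa|1),\qquad Q=\kappa_1+g,\qquad
 g=\frac{\sigma_k(\kappa|1)}{\sigma_{k-1}(\kappa|1)} .
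\]
Here $g=0$ if $k=n$. Let a prime denote differentiation along $\eta$, and set
\[
 x=\frac{Q'}Q,\qquad y=\frac{S'}S,\qquad
 \Sigma=\frac1{\kappa_1}\sum_{q\ge2}\frac{S_q}S\eta_q^2 .
\]
We have $F'=\alpha Fy$, $F''=\alpha F((\log S)''+\alpha y^2)$ and
$S_1/S=1/Q$. So the assertion reads
\begin{equation}\label{eq:goal}
 -(\log S)''+y^2+2\Sigma\ge(1+c_0)\frac{\eta_1^2}{\kappa_1Q}.
\end{equation}
The functions $P^{1/(k-1)}$ and $g$ are concave on the positive cone. Using
$(y-x)^2\ge x^2/2-y^2$, we find
\begin{equation}\label{eq:log-concave}
 -(\log S)''\ge x^2+\frac{(y-x)^2}{k-1}\ge(1+4c_0)x^2-y^2 .
\end{equation}

It remains to compare $x$ with $\eta_1/Q=x-g'/Q$. A product of at least $k-1$
distinct entries of $\kappa|1$ has a factor which is at most $\kappa_k$. Hence
\[
 g\le n\kappa_k,\qquad
 \sigma_{k-1}(\kappa|1,q)\le n\kappa_k\,\sigma_{k-2}(\kappa|1,q)
 =n\kappa_kP_q\qquad(q\ge2).
\]
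Being concave and nonnegative on the positive cone, $g$ is nondecreasing in
each variable. Thus $P_q/P\le S_q/S$ and
\[
 0\le g_q\le\frac{\sigma_{k-1}(\kappa|1,q)}P
 \le\min\Bigl\{1,\;n\kappa_k\frac{S_q}S\Bigr\}.
\]
By Cauchy's inequality, $(g'/Q)^2\le n^2\varepsilon\Sigma$. Consequently
\[
 \frac{\eta_1^2}{\kappa_1Q}=\frac Q{\kappa_1}\Bigl(x-\frac{g'}Q\Bigr)^2
 \le(1+n\varepsilon)
 \Bigl[(1+c_0)x^2+(1+c_0^{-1})n^2\varepsilon\Sigma\Bigr].
\]
Since $(1+c_0)^2<1+4c_0$, this and \eqref{eq:log-concave} give
\eqref{eq:goal} for small $\varepsilon$.
\end{proof}

\begin{proposition}\label{prop:curvature}
If a smooth solution satisfies \eqref{eq:balls}, then
\[
 (h_0-h)^N\kappa_1\le C\qquad\text{on }\Sn\times[0,t'],
\]
where $N$ and $C$ depend only on $n,k,\alpha,\rho,R$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:speed}, we have $h_0-h\le CtZ\le C$. It therefore suffices
to bound the maximum $m$ of $(tZ)^N\kappa_1$ on $\Sn\times[0,t']$, and for
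this it suffices to show that
\begin{equation}\label{eq:at-max}
 tF\kappa_1\le C
\end{equation}
at a maximum point. If $k=1$ or $\kappa_k>\varepsilon\kappa_1$ at this point,
then $\kappa_1\le CF^{1/\beta}$, and \eqref{eq:at-max} follows from
Lemma~\ref{lem:speed}. So we may assume that Lemma~\ref{lem:concavity}
applies.

\medskip
\noindent\emph{Step 1. The smallest principal radius.}
The function $\psi=(tZ)^N/m$ touches $r_1$ from below at the maximum point.
Apply Lemma~\ref{lem:eigen} to $B$, and write
\[
 J=\{q:\kappa_q=\kappa_1\},\qquad \xi=\bn\log\psi=N\bn\zeta,\qquad
 \eta_{pq}=\kappa_p\kappa_q\bn_1B_{pq}.
\]
Then $\eta_{p1}=\kappa_p\xi_p$ for all $p$. For $q\in J\setminus\{1\}$ we have
$\eta_{pq}=0$ for all $p$, and in particular $\xi_q=0$. For $q\notin J$,
\[
 \frac{a_p(\bn_1B_{pq})^2}{r_q-r_1}
 =F_p\eta_{pq}^2\Bigl(\frac1{\kappa_q}+\frac1{\kappa_1-\kappa_q}\Bigr).
\]
Thus \eqref{eq:G}, \eqref{eq:LB} and Lemma~\ref{lem:eigen} yield
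\begin{equation}\label{eq:psi}
 L\log\psi\ge\kappa_1\mathcal Q-|\xi|_a^2+(\beta-1)F\kappa_1-\cT,
\end{equation}
where
\[
 \mathcal Q=-\ddot F(\eta,\eta)
 +2\sum_p\sum_{q\notin J}\frac{F_p\eta_{pq}^2}{\kappa_1-\kappa_q}.
\]
By \eqref{eq:spectral}, every off-diagonal entry of $\eta$ makes a nonnegative
contribution to $\mathcal Q$. For $q\notin J$, the entries
$\eta_{1q}=\eta_{q1}$ contribute
\[
 2\Bigl(d_{1q}+\frac{F_1}{\kappa_1-\kappa_q}\Bigr)\eta_{1q}^2
 =\frac{2F_q\kappa_q^2\xi_q^2}{\kappa_1-\kappa_q}
 \ge\frac{2a_q\xi_q^2}{\kappa_1}.
\]
To the diagonal entries we apply Lemma~\ref{lem:concavity}, noting that
$\sum_pF_p\eta_{pp}=-\bn_1F$. Altogether,
\[
 \kappa_1\mathcal Q\ge(1+c_0)|\xi|_a^2-CF\kappa_1(\bn_1\log F)^2 .
\]
Now $F\kappa_1\le Ca_1\le C\cT$ by \eqref{eq:trace}, and
$\bn\log F=\bn\zeta+b$ with $b$ bounded. Hence \eqref{eq:psi} becomes
\begin{equation}\label{eq:psi-lower}
 L\log\psi\ge(c_0N^2-C_1)|\bn\zeta|_a^2-C_1\cT,
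\end{equation}
with $C_1$ independent of $N$.

\medskip
\noindent\emph{Step 2. The cutoff.}
Since $|b|_a^2\le(R/\rho)^2\cT$, equation \eqref{eq:zeta} and Cauchy's
inequality give
\[
 L\log\psi=NL\zeta+\frac Nt
 \le N\Bigl(C_2|\bn\zeta|_a^2-\frac\rho{2R}\cT+(\beta+1)Z+\frac1t\Bigr),
\]
with $C_2$ independent of $N$. Fix $N\ge1$ so large that
$c_0N^2\ge C_1+C_2N$ and $N\rho/(2R)\ge C_1+1$. Comparing with
\eqref{eq:psi-lower}, we obtain
\[
 \cT\le N\Bigl((\beta+1)Z+\frac1t\Bigr)\le\frac Ct .
\]
By \eqref{eq:trace}, this implies \eqref{eq:at-max}.
\end{proof}

\section{Strict convexity and regularity of the moving part}
\label{sec:convexity}

We use the weak Harnack inequality of Krylov--Safonov~\cite{KS}; see
\cite{Wang} for viscosity supersolutions. Applied along finite chains of
cylinders, it takes the following form. Let $O\subset\R^n$ be open and
connected, and let $K'\subset O$ be compact. Let $\omega\ge0$ be a continuous
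viscosity supersolution of a uniformly parabolic equation
\[
 \partial_t\omega=A^{pq}D_{pq}\omega+b^pD_p\omega
 \qquad\text{in }O\times(t_0-4s,t_0+4s)
\]
with bounded coefficients. Then
\begin{equation}\label{eq:harnack}
 \int_{t_0-3s}^{t_0-2s}\!\int_{K'}\omega^\gamma\,dy\,dt
 \le C\inf_{K'\times[t_0-s,t_0+s]}\omega^\gamma ,
\end{equation}
where $\gamma\in(0,1)$ and $C$ depend only on $O$, $K'$, $s$, the ellipticity
constants and the bound for the drift.

The next proposition contains Theorem~\ref{thm:regularity}(i).

\begin{proposition}\label{prop:local}
Let $\Omega$ be a convex body. Then $h$ is a smooth solution of
\eqref{eq:support} on $\cU$, with $B>0$. If regular bodies $\Omega^i$ converge
to $\Omega$, then $h^i\to h$ in $C^\infty_{\mathrm{loc}}(\cU)$.
\end{proposition}

\begin{proof}
Fix $(z_0,t_0)\in\cU$, and rotate so that $z_0=(0,\dots,0,-1)$. Below, $i$ is
large and all constants are independent of $i$.

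\medskip
\noindent\emph{Step 1. A fixed graphical domain.}
Extend support functions to be homogeneous of degree one, and put
$v^i(p,t)=h^i((p,-1),t)$ and $v(p,t)=h((p,-1),t)$ for $p\in\R^n$. The Legendre
transform $f^i(\cdot,t)$ of $v^i(\cdot,t)$ has the lower part of $M^i_t$ as
its graph. Let $D_r\subset\R^n$ be the closed ball of radius $r$ about $0$.

Choose $\delta\in(0,1)$ so that the directions of $(p,-1)$, $p\in D_{2\delta}$,
together with the times $|t-t_0|\le\delta$, form a compact subset of $\cU$. By
Lemma~\ref{lem:weak}, condition \eqref{eq:balls} holds with $t'=t_0+\delta$
and with fixed $\rho$ and $R$, after a translation. Lemma~\ref{lem:speed} and
Proposition~\ref{prop:curvature} show that, on this compact set, the flows
$M^i_t$ satisfy
\begin{equation}\label{eq:local-bounds}
 c\le F\le C,\qquad \kappa_1\le C .
\end{equation}
In particular, $D^2v^i\ge c_1I$ there for some $c_1>0$.

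Let $K$ be the image of $D_\delta$ under the subdifferential of
$v(\cdot,t_0)$. It is compact and connected, because the subdifferential is
upper semicontinuous and has compact convex values. Let $O$ be the open
$c_1\delta/4$-neighborhood of $K$, and let $K'$ be its closed
$c_1\delta/8$-neighborhood. We claim that, for some $s\in(0,\delta/4)$,
\begin{equation}\label{eq:domains}
 Dv^i(D_\delta,t)\subset K'\subset O\subset Dv^i(D_{2\delta},t)
 \qquad(|t-t_0|\le4s).
\end{equation}
The first inclusion follows from the locally uniform convergence of the convex
functions $v^i(\cdot,t)$ to $v(\cdot,t_0)$ as $i\to\infty$ and $t\to t_0$. For
the last, let $y\in O$. Choose $p_0\in D_\delta$ and a subgradient $y_0$ at
$p_0$ with $|y-y_0|<c_1\delta/4$. By uniform convexity,
$v(p,t_0)-\langle y,p\rangle$ exceeds its value at $p_0$ by at least
$c_1\delta^2/4$ on the sphere $|p-p_0|=\delta$. If
$|v^i(\cdot,t)-v(\cdot,t_0)|<c_1\delta^2/8$ on $D_{2\delta}$, then
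$v^i(p,t)-\langle y,p\rangle$ has a local minimum inside this sphere. This
proves \eqref{eq:domains}.

Thus, on $O\times(t_0-4s,t_0+4s)$, the graphs of $f^i$ satisfy
\eqref{eq:local-bounds}, $|Df^i|\le2$ and $0<D^2f^i\le CI$. By
\eqref{eq:trace} and \eqref{eq:local-bounds}, they also satisfy
\begin{equation}\label{eq:elliptic}
 c\le F_p\le C,\qquad|\ddot F|\le C .
\end{equation}

\medskip
\noindent\emph{Step 2. A supersolution.}
Let a smooth function $\psi$ touch $\kappa_n$ from below at a point of this
region. Put $J=\{q:\kappa_q=\kappa_n\}$ and $\eta=\nabla_nW$. Since
$\cT\ge\beta F\kappa_n$, the zero-order terms in \eqref{eq:LW} are nonnegative
in the direction $e_n$. Hence Lemma~\ref{lem:eigen} gives
\[
 (\partial_t-\dot F^{pq}\nabla_p\nabla_q)\psi
 \ge\ddot F(\eta,\eta)+2\sum_{p,q\notin J}\frac{F_p}{\kappa_q}\eta_{pq}^2 .
\]
Write $\eta=\eta'+\eta''$, where $\eta'$ consists of the entries with
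$p,q\notin J$. By Lemma~\ref{lem:eigen}, $|\eta''|\le2|\nabla\psi|$. Applying
\eqref{eq:lower} to $\eta'$ and using \eqref{eq:local-bounds} and
\eqref{eq:elliptic}, we obtain
\[
 (\partial_t-\dot F^{pq}\nabla_p\nabla_q)\psi
 \ge c|\eta'|^2-C|\eta'||\eta''|-C|\eta''|^2\ge-C|\nabla\psi|^2 .
\]
It follows that, for a large constant $C_3$, the function
$\omega=1-e^{-C_3\kappa_n}$ satisfies
\[
 (\partial_t-\dot F^{pq}\nabla_p\nabla_q)\omega\ge0
\]
in the viscosity sense. Also $c\kappa_n\le\omega\le\min\{1,C_3\kappa_n\}$. In
the graph coordinates this operator is uniformly parabolic. Its drift comes
from the Christoffel symbols and from the horizontal part of the velocity
$-F\nu$, and both are bounded. So \eqref{eq:harnack} applies.

\medskip
\noindent\emph{Step 3. Conclusion.}
By \eqref{eq:domains}, the set $Df^i(K',t)$ contains $D_\delta$. Therefore, for
$|t-t_0|<4s$,
\[
 |D_\delta|\le\int_{K'}\det D^2f^i\,dy\le C\int_{K'}\kappa_n\,dy
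 \le C\int_{K'}\omega^\gamma\,dy .
\]
By \eqref{eq:harnack}, we have $\kappa_n\ge c$ over $K'\times[t_0-s,t_0+s]$.
Using \eqref{eq:domains} once more, we conclude that the radius tensors of
$h^i$ satisfy $c\sigma\le B\le C\sigma$ in a fixed neighborhood of
$(z_0,t_0)$. There, equation \eqref{eq:support} is uniformly parabolic and
concave. The interior Evans--Krylov and Schauder estimates~\cite{Lie} bound
all derivatives of $h^i$ in a smaller neighborhood. The proposition follows by
letting $i\to\infty$.
\end{proof}

\section{Contraction to an interior point}\label{sec:point}

In this section $\Omega$ is an arbitrary convex body. We prove
Theorem~\ref{thm:regularity}(ii) in two stages.

\subsection{An estimate for the largest principal radius}

\begin{proposition}\label{prop:point}
The set $\Omega_T$ consists of a single point.
\end{proposition}

\begin{proof}
Choose the origin and $\rho,R>0$ so that $\Ball_{2\rho}\subset\inte\Omega$ and
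$\Omega\subset\Ball_R$. The origin need not belong to $\Omega_T$. Set
\[
 A=1+\max_{s\ge0}\Bigl((\beta+2)s-\frac{\beta\rho}ns^{1+1/\beta}\Bigr),
 \qquad \phi=\rho+A(T-t)-h .
\]
Fix $t_1\in(0,T)$ with $A(T-t_1)\le\rho$. For $t\ge t_1$ we have $\phi\le2R$,
and $\phi\ge0$ implies $h\le2\rho<h_0$. So, for each $t'\in(t_1,T)$, the set
$\{\phi\ge0,\ t_1\le t\le t'\}$ is a compact subset of $\cU$, where the
solution is smooth. We claim that
\begin{equation}\label{eq:pogorelov}
 \phi\,r_n\le\max\Bigl\{5\beta R^2,\ \sup_{\{\phi\ge0,\ t=t_1\}}\phi\,r_n\Bigr\}
\end{equation}
on this set. The right side is finite and independent of $t'$.

If the claim fails, then $\phi r_n$ attains its maximum $m>5\beta R^2$ at a
point with $t>t_1$ and $\phi>0$. There $\psi=m/\phi$ touches $r_n$ from above.
Put $\xi=\bn\log\psi=\bn h/\phi$. Lemma~\ref{lem:eigen}, applied to $-B$,
gives $L\psi\le LB_{nn}$ and $\bn_nB_{pn}=r_n\xi_p$. By \eqref{eq:LB} and
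\eqref{eq:G-concave},
\[
 L\log\psi\le-|\xi|_a^2+a_n\xi_n^2+(\beta-1)F\kappa_n-\cT .
\]
On the other hand, \eqref{eq:LhF} gives
\[
 L\log\phi\le|\xi|_a^2+\cT+\frac{(\beta+1)F-\rho\cT-A}\phi .
\]
The left sides add up to zero. We also have $\kappa_n=\phi/m$,
$|\xi|\le R/\phi$ and $a_n\le\beta F\kappa_n$. Adding the two inequalities and
multiplying by $\phi$, we find
\[
 0\le\frac{\beta(R^2+\phi^2)}mF+(\beta+1)F-\rho\cT-A
 \le(\beta+2)F-\frac{\beta\rho}nF^{1+1/\beta}-A\le-1 .
\]
This contradiction proves \eqref{eq:pogorelov}. In particular,
\begin{equation}\label{eq:radius}
 0<B\le C\sigma\qquad\text{wherever }h\le\rho/2\text{ and }t_1\le t<T .
\end{equation}

By Lemma~\ref{lem:weak}, the set $\Omega_T$ lies in a hyperplane. Let $h_T$ be
its support function, and let $z_0$ be a unit normal of this hyperplane. Since
$h_T(z_0)+h_T(-z_0)=0$, we may assume $h_T(z_0)\le0$. As $t\to T$, the
functions $h(\cdot,t)$ converge uniformly to $h_T$. So \eqref{eq:radius} holds
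in a fixed neighborhood of $z_0$ for $t$ close to $T$, and $h_T$ is of class
$C^{1,1}$ near $z_0$. Differentiability at $z_0$ means that the face of
$\Omega_T$ with normal $z_0$ is a single point. This face is all of
$\Omega_T$.
\end{proof}

\subsection{The reflection argument}

Write $\Omega_T=\{x_*\}$.

\begin{proposition}\label{prop:interior}
The point $x_*$ lies in the interior of $\Omega$.
\end{proposition}

\begin{proof}
Take $x_*=0$, and suppose that $0\in\partial\Omega$. Then
$\mathcal N=\{z\in\Sn:h_0(z)=0\}$ is nonempty and compact. Any interior point
of $\Omega$ has negative inner product with all of $\mathcal N$, so the convex
hull of $\mathcal N$ does not contain $0$. Let $e$ be the unit vector in the
direction of the point of this convex hull nearest to $0$. Then
\begin{equation}\label{eq:e}
 \Omega\subset\{\langle x,e\rangle\le0\},\qquad
 \langle z,e\rangle>0\quad\text{for all }z\in\mathcal N .
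\end{equation}
Call a boundary point of a convex body \emph{equatorial} if it has an outer
unit normal orthogonal to $e$.

\medskip
\noindent\emph{Step 1. For some $t_1\in(0,T)$, all equatorial points of
$\Omega_{t_1}$ satisfy $\langle x,e\rangle<0$.}
Otherwise there are $t_j\to T$ and $x_j\in\Omega_{t_j}$ with
$\langle x_j,e\rangle=0$ and with an outer unit normal $z_j\perp e$. By
\eqref{eq:e}, the vector $e$ is also an outer normal at $x_j$, and hence so is
every point of the arc from $z_j$ to $e$. If $(z_j,t_j)$ belonged to $\cU$,
then $X=\bn h+hz$ would be an immersion near $z_j$ by
Proposition~\ref{prop:local}. But $X$ would be equal to $x_j$ along this arc.
Therefore $(z_j,t_j)\notin\cU$, and
\[
 h_0(z_j)=h(z_j,t_j)\longrightarrow0 .
\]
A limit point of $(z_j)$ then lies in $\mathcal N$ and is orthogonal to $e$,
contrary to \eqref{eq:e}.

\medskip
\noindent\emph{Step 2. Reflection.}
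The equatorial points of $\Omega_{t_1}$ form a compact set, so they satisfy
$\langle x,e\rangle\le-4\lambda$ for some $\lambda>0$. Let regular bodies
$\Omega^i$ converge to $\Omega$. Limits of equatorial points of
$\Omega^i_{t_1}$ are equatorial points of $\Omega_{t_1}$. Thus, for large $i$,
we have $\langle x,e\rangle\le-3\lambda$ at the equatorial points of
$\Omega^i_{t_1}$, and $\langle x,e\rangle\le\lambda$ on all of
$\Omega^i_{t_1}$. For $z'\perp e$ and $s\ge0$, it follows that
\[
 h^i(z'-se,t_1)\ge h^i(z',t_1)+3\lambda s,\qquad
 h^i(z'+se,t_1)\le h^i(z',t_1)+\lambda s .
\]
Hence the inequality
\begin{equation}\label{eq:reflection}
 h^i\bigl(z-2\langle z,e\rangle e,t\bigr)
 \ge h^i(z,t)+2\lambda\langle z,e\rangle
\end{equation}
holds at $t=t_1$ on the hemisphere $\langle z,e\rangle\ge0$. Both sides are
smooth solutions of \eqref{eq:support}, since they are the support functions
of a reflection and of a translate of $\Omega^i_t$. They agree on the boundary
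of the hemisphere. By the maximum principle, \eqref{eq:reflection} persists
for $t_1\le t<T_i$.

Take $z=e$ and let $i\to\infty$. We obtain $h(-e,t)\ge h(e,t)+2\lambda$ for
$t_1\le t<T$. As $t\to T$, both support values tend to zero by
Proposition~\ref{prop:point}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regularity}]
The first assertion of (i) is Proposition~\ref{prop:local}. If $z$ is an outer
normal at $x\in M_t\cap\inte\Omega$, then $h(z,t)=\langle x,z\rangle<h_0(z)$,
which gives the second. Part (ii) follows from Propositions~\ref{prop:point}
and~\ref{prop:interior}. By (ii), $\Omega_t\subset\inte\Omega$ for $t$ close
to $T$. Hence $t_*<T$ and $\Sn\times(t_*,T)\subset\cU$.
\end{proof}

\begin{corollary}\label{cor:continuity}
Let arbitrary convex bodies $\Omega^i$ converge to a convex body $\Omega$.
Then their lifetimes and extinction points converge to those of $\Omega$.
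Moreover, $\limsup_it_*(\Omega^i)\le t_*(\Omega)$, and $h^i\to h$ in
$C^\infty_{\mathrm{loc}}(\Sn\times(t_*(\Omega),T))$.
\end{corollary}

\begin{proof}
Approximate each $\Omega^i$ by regular bodies and apply Lemma~\ref{lem:weak}
to a diagonal sequence. This gives $T_i\to T$, and $h^i\to h$ locally
uniformly. For each fixed $t<T$, the extinction point of $\Omega^i$ lies in
$\Omega^i_t$, so these points converge to $x_*$. If $t>t_*(\Omega)$, then
$h^i(\cdot,t)<h^i_0$ for large $i$, so $t_*(\Omega^i)\le t$. Smooth
convergence now follows by the same diagonal argument from
Proposition~\ref{prop:local}.
\end{proof}

\section{Uniform convergence to a round point}\label{sec:convergence}

Except in Corollary~\ref{cor:powers}, we now assume $n\ge3$,
$2\le k\le n-1$ and $\alpha=1$. For the boundary $M$ of a regular body,
Luo--Wei--Zhang--Zhou define
\[
 \mathcal E(M)=\frac1{|\Sn|}\int_M
 E_k(W)^{\frac{n-1}{k-1}}\,E_1(W^{-1})^{\frac{n-k}{k-1}}\,d\mu .
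\]
We use the following results of theirs.

\begin{theorem}[{\cite[Theorem~1.1, Propositions~4.1 and~4.6]{LWZZ}}]
\label{thm:LWZZ}
Let $\Omega$ be a regular body.
\begin{itemize}
\item[(a)] The flow from $\Omega$, rescaled about its extinction point to mean
width two, converges smoothly to the unit sphere.
\item[(b)] The entropy $\mathcal E$ is invariant under translations and
dilations, equals one on spheres, and is nonincreasing along the flow.
\item[(c)] We have $\mathcal E(\partial\Omega)\ge1$. If $\Omega$ has mean
width two, then it lies within Hausdorff distance
$C(n,k)(\mathcal E(\partial\Omega)-1)^{2/(n+2)}$ of a ball of radius one.
\end{itemize}
\end{theorem}

For $0\le\theta<1$, let $u[\Omega,\theta]$ be the function $u(\cdot,\theta T)$
of Theorem~\ref{thm:main}. It is unchanged when $\Omega$ is translated or
dilated. We may therefore assume that $\Omega$ belongs to
\[
 \mathcal K=\{\Omega:\Ball_1\subset\Omega\subset\Ball_{2\Lambda}\},
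\]
which is compact by the Blaschke selection theorem.

\begin{lemma}\label{lem:uniform}
There is $\theta_0=\theta_0(n,k,\Lambda)<1$ such that $t_*<\theta_0T$ for all
$\Omega\in\mathcal K$. For every $j\ge0$, the quantity
\[
 \sup_{\Omega\in\mathcal K}\|u[\Omega,\theta]-1\|_{C^j(\Sn)}
\]
is bounded for $\theta_0\le\theta<1$ and tends to zero as $\theta\to1$.
\end{lemma}

\begin{proof}
Fix $\delta>0$, and let $\mathcal K_\theta$ be the set of
$\Omega\in\mathcal K$ with $t_*<\theta T$ and
$\mathcal E(M_{\theta T})<1+\delta$. It is open in $\mathcal K$ by
Corollary~\ref{cor:continuity}, and it increases with $\theta$ by
Theorem~\ref{thm:LWZZ}(b). By Theorem~\ref{thm:regularity} and
Theorem~\ref{thm:LWZZ}(a), these sets cover $\mathcal K$. Hence
$\mathcal K_\theta=\mathcal K$ for some $\theta<1$. Taking $\delta=1$ gives
$\theta_0$. Since $\delta$ is arbitrary, $\mathcal E(M_{\theta T})\to1$ as
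$\theta\to1$, uniformly on $\mathcal K$.

Now let $\Omega^i\in\mathcal K$ and $\theta_i\to1$. By
Theorem~\ref{thm:LWZZ}(c), the bodies $\Omega^i_{(2\theta_i-1)T_i}$ can be
translated and dilated to bodies $\widehat\Omega^i$ which converge to
$\Ball_1$. The time $\theta_iT_i$ is the midpoint of
$[(2\theta_i-1)T_i,T_i]$. So Corollary~\ref{cor:continuity} gives
\[
 u[\Omega^i,\theta_i]=u[\widehat\Omega^i,\tfrac12]
 \longrightarrow u[\Ball_1,\tfrac12]=1\qquad\text{in }C^\infty(\Sn).
\]
This proves the uniform convergence. The boundedness follows because
$u[\Omega,\theta]$ is continuous, with values in $C^j(\Sn)$, on each compact
set $\mathcal K\times[\theta_0,\theta_1]$ with $\theta_1<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:regularity} and Lemma~\ref{lem:uniform} give every assertion
except \eqref{eq:main-rate}. For that we linearize at the sphere, as in
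\cite[Corollary~5.3]{LWZZ}, and keep track of the constants. All of them
depend only on $n,k,\Lambda,j$.

Put $\tau=-\frac1{k+1}\log(1-t/T)$ and $w=u-1$. Then
$\partial_\tau u=u+G(\bn^2u+u\sigma)$, and therefore
\[
 \partial_\tau w=\frac kn\bar\Delta w+(k+1)w+\mathcal R .
\]
By Taylor's formula, Lemma~\ref{lem:uniform} and interpolation,
\[
 \|\mathcal R\|_{L^2}\le C\|w\|_{C^2}^2\le C\|w\|_{L^2}^{3/2}
\]
for large $\tau$. The operator $\frac kn\bar\Delta+k+1$ has the eigenvalues
$k+1$ and $1$ on spherical harmonics of degrees zero and one. Its other
eigenvalues are at most $-\mu_*<-1$. Let $y_+$ be the squared $L^2$ norm of
the part of $w$ of degree at most one, let $y_-$ be that of the remaining
part, and let $y=y_++y_-$. Then
\[
 y_+'\ge2y_+-C_4y^{5/4},\qquad y_-'\le-2\mu_*y_-+C_4y^{5/4}.
\]
By Lemma~\ref{lem:uniform}, there is $\tau_0=\tau_0(n,k,\Lambda)$ such that
these inequalities hold, with $C_4y^{1/4}\le1/4$, for $\tau\ge\tau_0$. Then
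\[
 (y_+-y_-)'\ge y\ge y_+-y_- .
\]
Since $y$ stays bounded as $\tau\to\infty$, we must have $y_+\le y_-$ for
$\tau\ge\tau_0$. Hence
\[
 y_-'\le-\bigl(2\mu_*-2C_4y^{1/4}\bigr)y_- .
\]
This first shows that $y\le2y_-$ decays exponentially, so that
$\int_{\tau_0}^\infty y^{1/4}\,d\tau\le C$. Integrating the same inequality
again gives $y\le Ce^{-2\mu_*\tau}$.

Finally, $w$ solves the linear equation
\[
 \partial_\tau w=A^{pq}(\bn_p\bn_qw+w\sigma_{pq})+w,\qquad
 A^{pq}=\int_0^1\dot G^{pq}\bigl(\sigma+s(\bn^2w+w\sigma)\bigr)\,ds .
\]
By Lemma~\ref{lem:uniform}, this equation is uniformly parabolic for large
$\tau$, and all derivatives of its coefficients are bounded. After increasing
$\tau_0$, interior estimates give
\[
 \|w(\cdot,\tau)\|_{C^j}\le C\sup_{[\tau-1,\tau]}\|w\|_{L^2}
 \le Ce^{-\mu_*\tau}\qquad(\tau\ge\tau_0+1).
\]
This is \eqref{eq:main-rate}, for a suitable $\theta=\theta(n,k,\Lambda)$.
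\end{proof}

\begin{corollary}\label{cor:ancient}
Let $n\ge3$, $2\le k\le n-1$ and $\alpha=1$. Let $\Omega_t$, $-\infty<t<T$, be
convex bodies which form a generalized solution with extinction time $T$ on
every interval $[s,T)$. If
\[
 \liminf_{t\to-\infty}\frac{r_+(\Omega_t)}{r_-(\Omega_t)}<\infty,
\]
then $\Omega_t$ is a family of shrinking balls.
\end{corollary}

\begin{proof}
Choose $s_i\to-\infty$ along which the ratio is at most $\Lambda$, and fix
$t<T$. For large $i$, Theorem~\ref{thm:main} with initial time $s_i$ gives
\[
 \|u(\cdot,t)-1\|_{C^0}\le C\Bigl(\frac{T-t}{T-s_i}\Bigr)^{\mu_*/(k+1)}.
\]
The right side tends to zero.
\end{proof}

\begin{corollary}\label{cor:powers}
Let $n\ge2$, and let $\Omega\subset\R^{n+1}$ be a convex body.
\begin{itemize}
\item[(i)] The generalized solution of \eqref{eq:flow} contracts to a round
point if $1\le k\le n$ and $\alpha\in\{1/k,1\}$, if $k=n$ and
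$\alpha>1/(n+2)$, or if $n=2$, $k=1$ and $1\le\alpha\le5$.
\item[(ii)] Let $1\le k<n$ and $\alpha\ge1/k$. If the generalized solution
consists of dilates of $\Omega$ about a fixed point, then $\Omega$ is a ball.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:regularity}, the body $\Omega_t$ is regular for $t>t_*$.
Regular bodies contract to round points for $\alpha=1/k$ by
\cite{Hui,Chow,A07}, and for $\alpha=1$ and $2\le k\le n-1$ by \cite{LWZZ}.
They do so for $k=n$ and $\alpha>1/(n+2)$ by \cite{AGN,BCD}, and in the last
case by the appendix of Schulze and Schn\"urer to \cite{Sch06}. This proves
(i).

In (ii), the body $\Omega$ is a dilate of a regular body, so it is regular.
Gao--Li--Ma \cite[Theorem~1.4]{GLM} proved that, for these $k$ and $\alpha$,
every smooth closed strictly convex self-similar shrinker is a sphere.
\end{proof}

\end{document}
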